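\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{How many intrinsic volumes can two ellipsoids share?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two noncongruent ellipsoids in $\R^n$ share at most $Cd^2$ intrinsic volumes, where $d$ counts the sign changes in the differences of their ordered semiaxes and $C$ is an absolute constant. This is sharp up to a factor of order $\log d$. In particular, an ellipsoid with $m$ distinct semiaxes is determined among all ellipsoids by any $O(m^2)$ of its intrinsic volumes, whatever the dimension.
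\end{abstract}

\maketitle

\section{Introduction}
The intrinsic volumes $V_0(K),\ldots,V_n(K)$ of a convex body $K\subset\R^n$ are defined by the Steiner formula
\[
 \operatorname{Vol}_n(K+tB_2^n)=\sum_{k=0}^n\kappa_{n-k}V_k(K)t^{n-k},\qquad t\ge0,
\]
in which $B_2^k$ is the Euclidean unit ball of $\R^k$ and $\kappa_k$ is its volume.

Myroshnychenko, Tatarko and Yaskin \cite{MTY2} recently proved a conjecture of Gusakova and Zaporozhets: the full list $V_1,\ldots,V_n$ determines an ellipsoid up to congruence. The case $n=3$ is due to Petrov and Tarasov \cite{PT}. Shorter lists were considered in \cite[Section 5]{MTY1}, where it is shown that certain triples, such as $V_k,V_{n-k},V_n$ with $k\ne n/2$, distinguish between ellipsoids of revolution.

The theorem of \cite{MTY2} says that noncongruent ellipsoids share at most $n-1$ of the numbers $V_1,\ldots,V_n$. We obtain a bound in which the dimension does not appear. Let $E_1,E_2\subset\R^n$ be ellipsoids with semiaxes $a_1\ge\dots\ge a_n>0$ and $b_1\ge\dots\ge b_n>0$. Denote by $d(E_1,E_2)$ the number of sign changes in the sequence $b_1-a_1,\ldots,b_n-a_n$. Zero terms are always discarded when sign changes are counted.

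\begin{theorem}\label{thm:main}
Let $E_1,E_2\subset\R^n$ be noncongruent ellipsoids, and let $d=d(E_1,E_2)$. Then the sequence $V_k(E_2)-V_k(E_1)$, $1\le k\le n$, has at most $Cd^2$ zeros and at most $Cd^2$ sign changes, where $C$ is an absolute constant.
\end{theorem}

\begin{corollary}\label{cor:main}
There is an absolute constant $C$ with the following property. Suppose that two ellipsoids in $\R^n$ satisfy $V_k(E_1)=V_k(E_2)$ for at least $Cm^2$ indices $k\in\{1,\ldots,n\}$, where $m\ge1$. Then they are congruent, provided that either
\begin{enumerate}
\item[(a)] $E_1$ has at most $m$ distinct semiaxes, or
\item[(b)] $E_1$ and $E_2$ have $n-m$ semiaxes in common, counted with multiplicity.
\end{enumerate}
\end{corollary}

The indices are arbitrary, and in (a) nothing is assumed about $E_2$. For example, a bounded number of intrinsic volumes, chosen at will, determines an ellipsoid of revolution among all ellipsoids. Our bound improves on $n-1$ when $d\le c\sqrt n$; we do not compute the constants.

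For rectangular boxes, whose intrinsic volumes are the elementary symmetric functions of the edges, the number of sign changes is at most $d$; see Lemma~\ref{lem:signs}(a). One might expect the same Descartes rule for ellipsoids. It fails, and in fact the exponent $2$ cannot be lowered.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $c>0$ such that, for every sufficiently large $d$, some space $\R^n$ contains noncongruent ellipsoids with $d(E_1,E_2)\le d$ that share at least $cd^2/\log d$ consecutive intrinsic volumes.
\end{theorem}

We do not close the logarithmic gap between the two theorems, and we do not know the optimal order in $m$ in Corollary~\ref{cor:main}.

Both proofs start from the formula of \cite{MTY2} for the derivatives of intrinsic volumes. For Theorem~\ref{thm:main}, we use the positivity of these derivatives to find the sign of $V_k(E_2)-V_k(E_1)$ outside $O(d)$ intervals of indices. Inside these intervals we interpolate in $k$ and apply Jensen's formula.

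\section{Preliminaries}
The letters $c,C$ denote positive absolute constants that may change from line to line, and $A\asymp B$ means $cB\le A\le CB$.

We use the notation of \cite{MTY2}. An ellipsoid with squared semiaxes $\lambda_1,\ldots,\lambda_n$ is encoded by
\[
 R(u)=\prod_{i=1}^n(1+\lambda_iu)=\sum_{j=0}^ns_ju^j.
\]
Put $v_k=v_k(R)=V_k/\kappa_k$ and
\[
 T_k=\sum_{j<k}s_ju^j,\qquad A_k=A_k^R=\sum_{j<k}(k-j)s_ju^j,\qquad B_k=B_k^R=\sum_{j>k}(j-k)s_ju^j.
\]
Let $s_j^{(i)}$ be the coefficients of $R(u)/(1+\lambda_iu)$. By \cite[Theorem 1]{GSZ} and \cite[Lemma 3.1]{MTY2},
\begin{equation}\label{eq:v}
 v_k=\frac12\int_0^\infty\frac{u^{k/2-1}}{\sqrt R}\sum_{i=1}^n\frac{\lambda_is_{k-1}^{(i)}}{1+\lambda_iu}\,du
 =\int_0^\infty u^{-k/2}\frac{T_kR'-T_k'R}{2R^{3/2}}\,du,\qquad 1\le k\le n.
\end{equation}
The last integral makes sense for all positive $s_1,\ldots,s_n$, and by \cite[Lemma 4.1]{MTY2},
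\begin{equation}\label{eq:der}
 \frac{\partial v_k}{\partial s_j}=\frac14\int_0^\infty\frac{u^{j-k/2-1}A_k}{R^{3/2}}\,du\quad(j\ge k),\qquad
 \frac{\partial v_k}{\partial s_j}=\frac14\int_0^\infty\frac{u^{j-k/2-1}B_k}{R^{3/2}}\,du\quad(j\le k)
\end{equation}
for $1\le k<n$. This is stated there for $j<n$. The same integration by parts gives it for $j=n$, since $u^{n-k/2}T_kR^{-3/2}$ vanishes at $0$ and at $\infty$.

Let $L_R(y)=\log R(e^y)$. A random variable $X$ with $\mathbb P(X=j)=s_je^{jy}/R(e^y)$ has mean $L_R'(y)$ and variance $L_R''(y)$. One checks factor by factor that
\begin{equation}\label{eq:basic}
 |L_R'''|\le L_R'',\qquad |R(e^{y+\ii\phi})|\le\exp\bigl(L_R(y)-(1-\cos\phi)L_R''(y)\bigr).
\end{equation}
In particular, $\log L_R''$ is $1$-Lipschitz. For real $x\in(0,n)$, define $y_R(x)$ by $L_R'(y_R(x))=x$, and set
\[
 \Lambda_R(x)=\min_y\,(L_R(y)-xy),\qquad \sigma_R(x)=\sqrt{L_R''(y_R(x))}.
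\]
Then $\Lambda_R'=-y_R$ and $\Lambda_R''=-\sigma_R^{-2}$. By \eqref{eq:basic}, the function $\sigma_R^2$ is $1$-Lipschitz. It extends continuously by zero to $x=0$ and $x=n$.

Until the end of Section~\ref{sec:proof}, $P$ and $Q$ are the polynomials of noncongruent ellipsoids $E_1$ and $E_2$. Write $\Delta s_j=s_j(Q)-s_j(P)$, $\Delta v_k=v_k(Q)-v_k(P)$, and
\begin{gather*}
 g(t)=\sum_j\Delta s_je^{jt},\qquad h=L_Q-L_P,\qquad \Phi=\max(L_P,L_Q),\\
 \Gamma=\Lambda_Q-\Lambda_P,\qquad \sigma=\min(\sigma_P,\sigma_Q).
\end{gather*}
The function $h$ is holomorphic for $|\Im t|<\pi$. Symbols such as $g_{\ge k}$ denote the part of the sum with $j$ in the indicated range. Integrating \eqref{eq:der} along the segment from $P$ to $Q$, as in \cite[Section 5]{MTY2}, gives
\begin{equation}\label{eq:diff}
 \Delta v_k=\int_\R(\rho_+g_{\ge k}+\rho_-g_{<k})\,dy,\qquad
 \rho_+=\frac{e^{-ky/2}}{2(\sqrt P+\sqrt Q)^2}\left(\frac{A_k^P}{\sqrt P}+\frac{A_k^Q}{\sqrt Q}\right)
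\end{equation}
for $1\le k<n$. Here polynomials are evaluated at $u=e^y$, and $\rho_-$ is defined in the same way with $B_k$ in place of $A_k$.

If $d=0$, then $\Delta s_1,\ldots,\Delta s_n$ are nonzero and of one sign, and hence so are all $\Delta v_k$. We therefore assume that $d\ge1$. Finally, a common dilation of $E_1$ and $E_2$ translates the variable $y$ and preserves $\Gamma$, $\sigma$, and the signs of $\Delta s_j$ and $\Delta v_k$.

\section{Auxiliary lemmas}
We begin with a two-sided estimate for $v_k$.

\begin{lemma}\label{lem:size}
For $0<k<n$ we have $\frac12e^{\Lambda_R(k)/2}\le v_k(R)\le e^{\Lambda_R(k)/2}$. Consequently, if $|\Gamma(k)|\ge2$, then $\Delta v_k$ has the sign of $\Gamma(k)$ and $|\Delta v_k|\ge c\max(v_k(P),v_k(Q))$.
\end{lemma}

\begin{proof}
The last integrand in \eqref{eq:v} is equal to each of the expressions
\[
 -\frac{\sqrt R}{2u^{k/2}}\left(\frac{T_k}R\right)',\qquad
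 -\left(\frac{T_k}{u^{k/2}\sqrt R}\right)'-\frac{A_k}{2u^{k/2+1}\sqrt R},\qquad
 \left(\frac{R-T_k}{u^{k/2}\sqrt R}\right)'-\frac{B_k}{2u^{k/2+1}\sqrt R}.
\]
Since $T_k/R$ decreases from $1$ to $0$, the first gives the lower bound. Using the second on $(u_0,\infty)$ and the third on $(0,u_0)$, we get $v_k\le u_0^{-k/2}\sqrt{R(u_0)}$ for every $u_0>0$.
\end{proof}

The next lemma contains everything we need to know about $d$. Part (c) is an elementary relative of the factorization of generalized Nevanlinna functions \cite{DLLS}.

\begin{lemma}\label{lem:signs}
\textup{(a)} The sequence $(\Delta s_j)$ has at most $d$ sign changes.

\textup{(b)} The function $\Gamma$ takes each value at most $d+1$ times.

\textup{(c)} For $|\Im t|<\pi$ we have $h(t)=p(e^t)e^{S(t)}$, where $p$ is a polynomial of degree at most $d$, and $S$ is holomorphic with $|\Im S|\le\pi(d+1)$.
\end{lemma}

\begin{proof}
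(a) If $\lambda_1\ge\dots\ge\lambda_n$, all minors of the matrix $(s_{j-1}^{(i)})_{j,i}$ are nonnegative. Indeed, its columns with $i\in I$ form a product of two matrices. The first consists of the first $|I|$ columns of the matrix of multiplication by $\prod_{i\notin I}(1+\lambda_iu)$, which is a product of nonnegative bidiagonal matrices. The second is square, with determinant $\prod_{i<i',\ i,i'\in I}(\lambda_i-\lambda_{i'})\ge0$.

Interchanging the ellipsoids if necessary, split $\{1,\ldots,n\}$ into consecutive intervals $I_0,\ldots,I_d$ with $(-1)^r(b_i-a_i)\ge0$ on $I_r$. For $t\in[0,1]^{d+1}$ and $i\in I_r$, let $\lambda_i(t)=(1-t_r)a_i^2+t_rb_i^2$. These numbers are nonincreasing in $i$. If (a) fails, there are $j_0<\dots<j_d$ with $(-1)^r\Delta s_{j_r}<0$. For small $\delta>0$, the map with components
\[
 \Psi_r(t)=(-1)^rs_{j_r}(\lambda(t))+\delta t_r
\]
satisfies $\Psi(1,\ldots,1)\le\Psi(0)$ coordinatewise. By the first paragraph, all principal minors of its Jacobian matrix are positive. This contradicts the theorem of Gale and Nikaid\^o \cite[Theorem 3]{GN}: for such a map on a box, $t\ge t'$ and $\Psi(t)\le\Psi(t')$ imply $t=t'$.

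(b) Let $\xi=\sum_i\operatorname{sgn}(b_i-a_i)\mathbf 1_{U_i}$, where $U_i$ is the open interval with endpoints $a_i^2$ and $b_i^2$. If $i<i'$ carry opposite signs, then $U_i$ lies to the right of $U_{i'}$. Thus $\xi$ has exactly $d$ sign changes. With $u=e^y$,
\begin{equation}\label{eq:xi}
 h(y)=\int_0^\infty\frac{u\,\xi(\lambda)}{1+\lambda u}\,d\lambda,\qquad
 h'(y)=\frac1u\int_0^\infty se^{-s/u}\int_0^\infty e^{-s\lambda}\xi(\lambda)\,d\lambda\,ds.
\end{equation}
A Laplace transform has no more real zeros than the transformed function has sign changes \cite[Part V, Problem 80]{PS}. Hence $h'$ has at most $d$ real zeros. It remains to note that $\Gamma'(x)=y_P(x)-y_Q(x)$ vanishes exactly when $h'(y_P(x))=0$.

(c) Consider a Riemann sum $u\sum_l\xi_l/(1+\lambda_lu)$ for the first integral in \eqref{eq:xi}, with zero terms omitted. The $\xi_l$ form at most $d+1$ runs of constant sign. Between consecutive poles of one run the sum has a zero. A run with $r$ poles thus gives a factor
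\[
 \frac{u(u+z_1)\cdots(u+z_{r-1})}{(u+p_1)\cdots(u+p_r)},\qquad 0<p_1<z_1<\dots<z_{r-1}<p_r,
\]
whose argument stays in $(-\pi,\pi)$ off $(-\infty,0]$. After these factors are removed, a polynomial of degree at most $d$ remains. So the Riemann sums have the required form, and we may normalize $S(0)=0$. Such functions $S$ form a normal family, and we pass to the limit along a subsequence.
\end{proof}

Put $\omega(y)=\sqrt{d^2+L_P''(y)}$. We call a real point $y$ \emph{regular} if
\begin{equation}\label{eq:regular}
 |h(y+t)|\le|h(y)|\,e^{C_0\omega(y)|t|}\left(1-\frac{|\Im t|}\pi\right)^{-C_0d}\qquad\text{whenever }|\Im t|<\pi.
\end{equation}
This forces $h(y)\ne0$. The following weak-type estimate is in the spirit of the Boole--Loomis lemma \cite{L}.

\begin{lemma}\label{lem:regular}
For a suitable absolute constant $C_0$, the integral of $\omega$ over the set of irregular points is at most $Cd$.
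\end{lemma}

\begin{proof}
The gradient estimate for the bounded harmonic function $\Im S$ gives $|S'(t)|\le Cd/(\pi-|\Im t|)$. Hence $y$ is regular as soon as
\begin{equation}\label{eq:polygrowth}
 |p(e^{y+t})|\le|p(e^y)|e^{C\omega(y)|t|}\qquad(t\in\mathbb C).
\end{equation}
For $l\in\Z$, let $n_l$ count the zeros of $p$ with $e^{l-1}\le|z|\le e^{l+2}$. Then $\sum n_l\le4d$, and $\omega\asymp\omega(l)$ on $[l,l+1]$. It suffices to prove \eqref{eq:polygrowth} on $[l,l+1]$ outside a set of measure $Cn_l/\omega(l)$.

We may take $l=0$. Write $u=e^y\in[1,e]$ and $\omega_0=\omega(0)$. A zero $z$ not counted by $n_0$ satisfies $|u-z|\ge u/2$, so $|ue^t-z|\le e^{C|t|}|u-z|$. Let $p_1$ be the monic polynomial formed by the other $n_0$ zeros, and obtain $p_*$ from it by reflecting them into the closed lower half-plane.

In the upper half-plane, $H=\ii p_*'/p_*$ has nonnegative real part. Thus $U=\Re\frac H{\omega_0+H}$ is harmonic with values in $[0,1]$, and $U<1/2$ exactly when $|H|<\omega_0$. Since $sU(\ii s)\to n_0/\omega_0$ as $s\to\infty$, the function $U$ is the Poisson integral of a function of $L^1$ norm $\pi n_0/\omega_0$. Its nontangential maximal function satisfies the weak $(1,1)$ inequality \cite[Chapter I]{Ga}. Therefore, for all $u$ outside a set of measure $Cn_0/\omega_0$, we have $|H|<\omega_0$ on $\{u+a+\ii s:|a|\le s,\ s>0\}$. For such $u$ and all complex $z$,
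\[
 |p_1(u+z)|\le\bigl|p_*(u+\Re z+\ii|z|)\bigr|\le|p_1(u)|e^{2\omega_0|z|}.
\]
This gives \eqref{eq:polygrowth} for $|t|\le1$. For $|t|>1$, combine it with $|p_1(\zeta)|\le\max(1,|\zeta|)^d\max_{|z|=1}|p_1(z)|$.
\end{proof}

We call $x\in(0,n)$ \emph{matched} if the closed interval with center $x$ and radius $C_1(\sigma(x)+1)$ lies in $(0,n)$ and $|\Gamma|\le3$ on it.

\begin{lemma}\label{lem:matched}
For a suitable absolute constant $C_1$, the following holds. If $x$ is matched and $y=y_P(x)$, then for $R=P,Q$,
\[
 |h(y)|\le3,\qquad |L_R'(y)-x|\le C(\sigma(x)+1),\qquad L_R''(y)+1\asymp\sigma(x)^2+1.
\]
\end{lemma}

\begin{proof}
Let $r=13(\sigma(x)+1)$. The two numbers
\[
 2\Lambda_R(x)-\Lambda_R(x-r)-\Lambda_R(x+r)=\int_{-r}^r\frac{r-|s|}{\sigma_R(x+s)^2}\,ds,\qquad R=P,Q,
\]
differ by at most $12$, and one of them is at least $r^2/(\sigma(x)^2+r)\ge13$. So both are at least $1$, whence $\sigma_R(x)^2\le r^2+r$.

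Next let $r'=13(\sigma_P(x)+1)\le C(\sigma(x)+1)$ and $x'=L_Q'(y)$. If $x'>x+r'$, then $\Gamma'\ge y_P-y$ on $[x,x+r']$, and
\[
 \Gamma(x+r')-\Gamma(x)\ge\frac{r'^2}{2(\sigma_P(x)^2+r')}>6,
\]
which is impossible. Similarly $x'\ge x-r'$. The claim about $L_Q''(y)=\sigma_Q(x')^2$ now follows from the Lipschitz property of $\sigma_Q^2$. Finally, $\Gamma(x)\le h(y)\le\Gamma(x')$ by the definition of $\Lambda_R$.
\end{proof}

\section{Main lemmas}
Let $K$ be a large absolute integer. It is chosen below, and until then no constant depends on it. Put
\[
 D=K^2d,\qquad w(x)=\sqrt{D^2+\sigma(x)^2}.
\]
A \emph{base point} is a matched $x$ for which $y_P(x)$ is regular. When working at a base point, we dilate the ellipsoids so that $y_P(x)=0$, and we write
\[
 \sigma=\sigma(x),\qquad w=w(x),\qquad \eta=|h(0)|\in(0,3],\qquad \tau=\frac w{w+\sigma^2}\in\Bigl[\frac1{2w},1\Bigr].
\]
By Lemma~\ref{lem:matched} and \eqref{eq:basic}, we have $\omega(0)\le Cw$ and, for $R=P,Q$,
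\begin{equation}\label{eq:local}
 |L_R'(y)-x|\le Cw+C(\sigma^2+1)|y|e^{|y|},\qquad L_R''(y)\ge e^{-|y|}(c\sigma^2-1).
\end{equation}

The number $\eta$ may be arbitrarily small, so all error terms must be proportional to it.

\begin{lemma}\label{lem:g}
At a base point, for all real $y$, all $|\phi|\le\pi$ and all $j$,
\begin{align}
 |g(y+\ii\phi)|&\le\eta\exp\bigl(\Phi(y)+Cw(|y|+|\phi|)-ce^{-|y|}\sigma^2\phi^2\bigr),\label{eq:g}\\
 |\Delta s_j|e^{jy}&\le\frac\eta w\exp\bigl(\Phi(y)+Cw(\tau+|y|)\bigr).\label{eq:coef}
\end{align}
\end{lemma}

\begin{proof}
In the strip $|\Im t|<\pi$ we have
\begin{equation}\label{eq:gh}
 |g(t)|\le|h(t)|\max\bigl(|P(e^t)|,|Q(e^t)|\bigr).
\end{equation}
Together with \eqref{eq:basic}, \eqref{eq:regular} and \eqref{eq:local}, this proves \eqref{eq:g} for $|\phi|\le5/2$.

Let $5/2<|\phi|\le\pi$. By \eqref{eq:regular} and Cauchy's estimate, $|h|+|h''|\le\eta':=\eta e^{Cw(1+|y|)}$ on $[y-1,y+1]$. If $\eta'\ge1$, then \eqref{eq:g} follows from $|g|\le|P|+|Q|$. If $\eta'<1$, consider the circle of radius $1/2$ about $y+\ii\phi$. At its points $y'+\ii\phi'$, periodicity and \eqref{eq:gh} give
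\[
 \log|g|\le\log\eta+Cw(1+|y|)-C_0d\log\Bigl|1-\frac{|\phi'|}\pi\Bigr|+L_P(y')-L_P''(y').
\]
Since $e^{1/2}/8-e^{-1/2}<-1/3$, Taylor's formula yields
\[
 L_P(y')-L_P''(y')\le L_P(y)+L_P'(y)(y'-y)-\tfrac13L_P''(y).
\]
The mean of the logarithm over the circle is bounded, and the linear term has mean zero. Thus \eqref{eq:g} follows from the subharmonicity of $\log|g|$.

For \eqref{eq:coef}, use
\[
 |\Delta s_j|e^{jy}\le\frac1{2\pi}\int_{-\pi}^\pi|g(y+\ii\phi)|\,d\phi\le\frac1w\max_{|\phi|\le\pi}e^{w|\phi|}|g(y+\ii\phi)|.
\]
The maximum of $Cw|\phi|-ce^{-|y|}\sigma^2\phi^2$ is at most $Cw|y|$ if $|y|\ge1$, and at most $C\min(w,w^2/\sigma^2)\le Cw\tau$ if $|y|\le1$.
\end{proof}

We call an integer $k$ \emph{balanced} if there are base points $x_\pm=k\pm W_\pm$ such that
\[
 Kw(x_\pm)\le W_\pm\le3Kw(x_\pm),\qquad w(x_+)<k<n-w(x_-),
\]
and $\Delta s_j$ does not change sign for $k-4W_-\le j\le k+4W_+$.

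\begin{lemma}\label{lem:positive}
Let $K$ be sufficiently large and let $k$ be balanced. Then $\Delta v_k$ is nonzero and has the sign of these $\Delta s_j$. If $\sigma(x_+)\ge D$, then in the normalization at $x_+$,
\begin{equation}\label{eq:lower}
 |\Delta v_k|\ge e^{-CK^2}\eta\sqrt{P(1)}.
\end{equation}
\end{lemma}

\begin{proof}
We treat the case $\Delta s_j\ge0$; the other case is the same with $-g$ in place of $g$. Work at $x=x_+$, and put
\[
 W=W_+,\qquad x_1=x+3W,\qquad \theta_R=e^{-ky/2}A_k^R/\sqrt R,\qquad \theta=\theta_P+\theta_Q.
\]
Then $\rho_+\asymp\theta e^{-\Phi}$. We shall prove that
\begin{equation}\label{eq:half}
 \int_\R\rho_+g_{>k}\,dy\ge\frac{c\eta\,\theta(0)}w.
\end{equation}
The same argument at $x_-$, reflected by $y\mapsto-y$ and $j\mapsto n-j$, gives $\int\rho_-g_{<k}>0$. By \eqref{eq:diff}, the right-hand side of \eqref{eq:half} is then a lower bound for $\Delta v_k$.

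By \eqref{eq:local}, for large $K$ we have
\begin{equation}\label{eq:slope}
 |L_R'(y)-x|\le W/10\qquad(|y|\le2\tau,\ R=P,Q).
\end{equation}

We first estimate the tails of $g$. Summing \eqref{eq:coef} at a point $y'>y$ gives
\[
 |g_{>x_1}(y)|\le\frac{\eta}{w(1-e^{y-y'})}\exp\bigl(\Phi(y')+Cw(\tau+|y'|)+x_1(y-y')\bigr).
\]
For $y\le\tau$, take $y'=2\tau$ and use \eqref{eq:slope}. For $y\ge\tau$, take $y'=y+e^{-Cwy}/w$, with $C$ so large that \eqref{eq:local} gives $\Phi(y')+x(y-y')\le\Phi(y)+1$. We obtain
\begin{equation}\label{eq:tail}
 |g_{>x_1}(y)|\le
 \begin{cases}
 \eta\exp(\Phi(0)-5W\tau+x_1y),&y\le\tau,\\
 \eta\exp(\Phi(y)+Cwy),&y\ge\tau.
 \end{cases}
\end{equation}
Estimating $g_{\le k}$ in the same way with $y'=y-\tau$, we find
\begin{equation}\label{eq:tails}
 |g_{\le k}(y)|+|g_{>x_1}(y)|\le2\eta e^{\Phi(y)-W\tau/2}\le2e^{-K/4}\eta e^{\Phi(y)}\qquad(-\tau\le y\le0).
\end{equation}

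Next we estimate the weight; derivatives are taken in $y$. Since $(\log A_k)'\le k$, it follows from \eqref{eq:slope} that
\begin{equation}\label{eq:right}
 (\log\theta_R)'\le(k-L_R')/2\le-W/3\qquad(y\ge-\tau).
\end{equation}
We claim that
\begin{equation}\label{eq:left}
 \bigl(\log(A_k/R)\bigr)'\ge-2W\qquad(y\le0).
\end{equation}
Indeed, $A_k/R=\mathbb E(k-X)_+\ge k-L_R'$, and $(A_k/R)'=\operatorname{Cov}(X,(k-X)_+)\ge-L_R''$. Let $y_1=y_R(k-w)<0$. For $y\le y_1$ we have $k-L_R'(y)\ge w$ and, since $W\le3w^2$,
\[
 L_R''(y)\le L_R''(0)+L_R'(0)-L_R'(y)\le Cw^2+k-L_R'(y).
\]
So the left side of \eqref{eq:left} is at least $-Cw$ there. For $y_1\le y\le0$, the convexity of $\log A_k$ gives $(\log A_k)'\ge k-Cw$, while $L_R'\le k+1.1W$. This proves \eqref{eq:left}. As $\theta_Re^{-\Phi}\le(A_k/R)e^{-(ky+L_R)/2}$ and $\Phi(0)\le L_R(0)+3$, we conclude that
\begin{equation}\label{eq:rho}
 \rho_+(y)\le C\theta(0)e^{-\Phi(0)-(x+2W)y}\qquad(y\le0).
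\end{equation}

By \eqref{eq:slope}, \eqref{eq:tail}, \eqref{eq:right} and \eqref{eq:rho}, we have $\rho_+|g_{>x_1}|\le C\eta\theta(0)e^{-W|y|/4}$ on each of $(-\infty,0]$, $[0,\tau]$ and $[\tau,\infty)$. Hence
\[
 \int_\R\rho_+|g_{>x_1}|\,dy\le\frac{C\eta\,\theta(0)}{Kw}.
\]
The function $g_{>k}-g_{>x_1}$ is nonnegative by hypothesis. On an interval $[-c/w,0]$, Cauchy's estimate and \eqref{eq:regular} give $|h|\ge\eta/2$, so that $|g|=e^\Phi(1-e^{-|h|})\ge c\eta e^\Phi$. By \eqref{eq:tails}, also $g_{>k}-g_{>x_1}\ge c\eta e^\Phi$ there, and $\theta\ge\theta(0)$ by \eqref{eq:right}. Thus this function contributes at least $c\eta\theta(0)/w$ to the integral in \eqref{eq:half}, and \eqref{eq:half} follows for large $K$.

Finally, let $\sigma\ge D$. Then $\sigma_P^2\ge\sigma^2/2$ on $[k-w,x]$, so $|y_1|\le CW/\sigma^2$ for $R=P$. Since $A_k^P/P\ge w$ at $y_1$, inequality \eqref{eq:left} gives $\theta(0)\ge we^{-CK^2}\sqrt{P(1)}$. This proves \eqref{eq:lower}.
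\end{proof}

Fix $K\ge\max(600,2C_1)$ for which Lemma~\ref{lem:positive} holds. From now on, constants may depend on this absolute number. We call $k\in\{1,\ldots,n\}$ a \emph{crossing} if $\Delta v_k=0$, or if $k<n$ and $\Delta v_k\Delta v_{k+1}<0$.

\begin{lemma}\label{lem:jensen}
Let $0<k<n$ and $r\ge1$. The number of crossings in $[k-r,k+r]$ is at most
\begin{enumerate}
\item[(a)] $C(1+r^2/\sigma(k)^2)$, if $k$ is balanced and $\sigma(k)\ge2D$;
\item[(b)] $C(1+r^2/\sigma(k)^2+r|\Gamma'(k)|)$, if $|\Gamma(k)|\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both bounds are trivial if $r\ge c\sigma(k)^2$. We may thus assume that $r\le c\sigma(k)^2$ with $c$ as small as we wish; in particular $\sigma(k)$ is large.

The sum over $i$ in \eqref{eq:v} is the coefficient of $\zeta^k$ in
\[
 \frac{\zeta R(\zeta)}{u-\zeta}\left(\frac{uR'(u)}{R(u)}-\frac{\zeta R'(\zeta)}{R(\zeta)}\right).
\]
Put $G=G_R(t)=e^{-kt}R(e^t)$, and $F=F_R=G^{-1/2}$ on the real line. By Cauchy's formula,
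\begin{equation}\label{eq:interp}
 \mathcal V_R(z)=-\frac1{4\pi}\int_\R\int_{-\pi}^\pi e^{z(y/2-\ii\phi)}\,\frac{2F'(y)G(\ii\phi)+F(y)G'(\ii\phi)}{e^{y-\ii\phi}-1}\,d\phi\,dy
\end{equation}
equals $v_{k+z}(R)$ when $k+z\in\{1,\ldots,n\}$. It is real for real $z$, and it is bilinear in $(F,G)$. Suppose that two functions $F,G$ satisfy, for some $s\ge1$,
\begin{equation}\label{eq:FG}
 |F(y)|+\frac{|F'(y)|}s\le\alpha e^{-cs^2\min(y^2,|y|)},\qquad
 |G(\ii\phi)|+\frac{|G'(\ii\phi)|}s\le\beta e^{-cs^2\phi^2}.
\end{equation}
Since $|e^{y-\ii\phi}-1|\ge c\min(1,|y|+|\phi|)$, rescaling both variables by $s$ shows that \eqref{eq:interp} is holomorphic for $|z|\le cs^2$ and bounded there by $C\alpha\beta e^{C|z|^2/s^2}$.

(a) Work at $x_+$. Since $|\sigma^2-\sigma(k)^2|\le3Kw\le3w^2/K$, we have $\sigma\ge D$ and $w\asymp\sigma\asymp\sigma(k)$. By \eqref{eq:basic} and \eqref{eq:local}, for $R=P,Q$,
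\begin{align*}
 G_R(y)&\ge cP(1)e^{c\sigma^2\min(y^2,|y|)},\qquad |L_R'(y)-k|\le C\sigma e^{C\sigma|y|}&&(y\in\R),\\
 |G_R(y+\ii\phi)|&\le CP(1)e^{-c\sigma^2\phi^2}&&(|y|\le1/\sigma,\ |\phi|\le\pi).
\end{align*}
Using $F_R'=-\frac12(L_R'-k)F_R$ and Cauchy's estimate, we get \eqref{eq:FG} with $s=\sigma$, $\alpha=CP(1)^{-1/2}$ and $\beta=CP(1)$.

The differences $G_Q-G_P$ and $F_Q-F_P$ obey the same bounds with an extra factor $\eta$. For $G_Q-G_P=e^{-kt}g$ this follows from \eqref{eq:g}. For $F_Q-F_P$ it follows from $|h|+|h'|/\sigma\le C\eta e^{C\sigma|y|}$ and
\[
 |F_Q-F_P|\le|h|\max(F_P,F_Q),\qquad -2(F_Q-F_P)'=h'F_Q+(L_P'-k)(F_Q-F_P).
\]
By bilinearity and \eqref{eq:lower}, the function $f=\mathcal V_Q-\mathcal V_P$ satisfies
\[
 |f(z)|\le C\eta\sqrt{P(1)}\,e^{C|z|^2/\sigma^2}\le C|f(0)|e^{C|z|^2/\sigma^2}\qquad(|z|\le c\sigma^2).
\]
Each crossing $k+l$ gives a zero of $f$ in $[l,l+1)$. Jensen's formula on the disc $|z|\le4r$ proves (a).

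(b) Dilate each ellipsoid separately so that $y_R(k)=0$. Then \eqref{eq:basic} gives \eqref{eq:FG} with $s=\sigma_R(k)$ and $\alpha\beta=Ce^{\Lambda_R(k)/2}$. Undoing the dilation and using Lemma~\ref{lem:size}, we obtain interpolants of $v_{k+z}(R)$, again denoted by $\mathcal V_R$, with
\[
 |\mathcal V_R(z)|\le Cv_k(R)\exp\bigl(-\tfrac12y_R(k)\Re z+C|z|^2/\sigma(k)^2\bigr)\qquad(|z|\le c\sigma(k)^2).
\]
By Lemma~\ref{lem:size}, the function $f(z)=e^{zy_P(k)/2}(\mathcal V_Q(z)-\mathcal V_P(z))$ is bounded by $C|f(0)|\exp(|z||\Gamma'(k)|+C|z|^2/\sigma(k)^2)$. Jensen's formula applies as before.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\begin{proof}
Divide $[0,n]$ into consecutive closed intervals, called blocks, on each of which $\int dx/w(x)=1$; the last block may be shorter. Since $w^2$ is $1$-Lipschitz, $w$ varies by at most $1/2$ on a block.

By Lemma~\ref{lem:signs}(a), we can choose at most $d$ points that cut $[0,n]$ into intervals on which $\Delta s_j$ does not change sign. Mark every block that contains one of these points, one of the points $0,n$, or a solution of $|\Gamma|=3$. By Lemma~\ref{lem:signs}(b), there are at most $Cd$ such blocks.

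Also mark every remaining block that consists of matched points but contains no base point. Its image under $y_P$ consists of irregular points, and Lemma~\ref{lem:matched} shows that over this image
\[
 \int\omega\,dy=\int\frac{\omega(y_P(x))}{\sigma_P(x)^2}\,dx\ge\int\frac{dx}{\omega(y_P(x))}\ge c.
\]
By Lemma~\ref{lem:regular}, at most $Cd$ further blocks are marked. Call a block \emph{bad} if it is at most $20K$ blocks away from a marked one, and \emph{good} otherwise. There are at most $Cd$ bad blocks.

Let $k$ be an integer in a good block. If $|\Gamma(k)|>3$, then $\Delta v_k$ has the sign of $\Gamma(k)$. Otherwise $|\Gamma|<3$ on the $20K$ blocks on either side. On these blocks, both $w$ and the block lengths are within two percent of $w(k)$. So the blocks $2K$ steps to the left and to the right consist of matched points. They are unmarked and therefore contain base points. Thus $k$ is balanced, and Lemma~\ref{lem:positive} gives the sign of $\Delta v_k$. It follows that $\Delta v_k$ is nonzero and of constant sign on every run of consecutive good blocks.

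Now let $I$ be a maximal run of $\ell$ bad blocks, and let $I'$ be its union with the adjacent good blocks. We claim that $[k,k+1]$ meets $I$ for at most $C\ell(D+\ell)$ crossings $k$. Since $\sum\ell\le Cd$ over all runs, this will finish the proof.

Put $w_0=\min_{I'}w$, so that $w\le w_0+\ell+1$ on $I'$, and let $C_2$ be a large constant. If $w_0\le C_2(D+\ell)$, the length of $I'$ is at most $C\ell(D+\ell)$, and the claim is clear. Otherwise $w\le2w_0$ and $\sigma\ge w_0/2\ge2D$ on $I'$. In particular $0,n\notin I'$, so $I$ has two good neighbors, and $I'$ has length at most $6\ell w_0$. If $|\Gamma|<3$ on one of the neighbors, that neighbor contains a balanced integer, and Lemma~\ref{lem:jensen}(a) gives at most $C\ell^2$ crossings.

Suppose finally that $|\Gamma|>3$ on both neighbors. By Lemma~\ref{lem:size}, for each crossing $k$ in question, $[k,k+1]$ contains a point of
\[
 Z=\{x\in I:|\Gamma(x)|\le2\}.
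\]
We may assume that $Z\ne\varnothing$. Choose $x\in I$ with $|\Gamma(x)|=3$, and let $r\le6\ell w_0$ be the largest distance from $x$ to a point of $Z$. If $r<10$, there is nothing to prove. If $r\ge10$, the mean value theorem and $|\Gamma''|\le4/w_0^2$ show that
\[
 |\Gamma'|\le\frac5r+\frac{4(r+1)}{w_0^2}\le1\qquad\text{on }[x-1,x+1].
\]
Hence $|\Gamma|\ge2$ at the integer nearest to $x$. Lemma~\ref{lem:jensen}(b), applied there with radius $r+2$, again gives at most $C\ell^2$ crossings.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In case (a), $b_i-a_i$ is nonincreasing on each range of indices where $a_i$ is constant, so $d\le2m-1$. In case (b), note that the function $\xi$ in \eqref{eq:xi} equals $\#\{i:b_i^2>\lambda\}-\#\{i:a_i^2>\lambda\}$ for almost all $\lambda$. The common semiaxes cancel from this expression, so $d\le m-1$. In both cases Theorem~\ref{thm:main} applies.
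\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}
We perturb an ellipsoid whose semiaxes form a long geometric progression. In the limit, the linearized problem is a convolution equation. Its symbol has a nonreal zero, which in Schoenberg's theory \cite{Sc} is the obstruction to diminishing sign changes. We cut off the corresponding slowly oscillating solution without creating many new sign changes.

\begin{proof}
In this section $\sigma$ is a large parameter, $\eps=\sigma^{-2}$ and $q=e^{-\eps}$. We construct noncongruent ellipsoids with $d(E_1,E_2)\le C\sigma\log\sigma$ that share at least $\sigma^2\log\sigma$ consecutive intrinsic volumes. The theorem follows by taking $\sigma=cd/\log d$.

\medskip\noindent\emph{Step 1: linearization.}
Let $\lambda_i=q^{i-1/2}$ for $i\in\Z$. Using Jacobi's triple product, set
\begin{gather*}
 \Theta(u)=\sum_{j\in\Z}q^{j^2/2}u^j=\prod_{l\ge1}(1-q^l)(1+\lambda_lu)(1+\lambda_l/u),\\
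 \Theta^i(u)=\frac{\lambda_iu}{1+\lambda_iu}\Theta(u),\qquad
 J_i=\int_0^\infty\frac{A_0\Theta^i_{\ge0}+B_0\Theta^i_{<0}}{\Theta^{3/2}}\,\frac{du}u.
\end{gather*}
Here $A_k,B_k$ are formed from the Laurent series $\Theta$. The coefficients of $\Theta^i$ are nonnegative and do not exceed those of $\Theta$.

Consider the ellipsoid in $\R^{2\nu}$ with squared semiaxes $\lambda_i$, $-\nu<i\le\nu$. Its polynomial is $\gamma_\nu u^\nu\Theta_\nu(u)$, where $\gamma_\nu>0$ and the coefficients of $\Theta_\nu$ increase to those of $\Theta$. For fixed $i,k\in\Z$,
\begin{equation}\label{eq:limit}
 \frac{4\lambda_i}{\sqrt{\gamma_\nu}}\,\frac{\partial v_{\nu+k}}{\partial\lambda_i}\ \longrightarrow\
 \int_0^\infty\frac{A_k\Theta^i_{\ge k}+B_k\Theta^i_{<k}}{u^{k/2}\Theta^{3/2}}\,\frac{du}u=q^{k^2/4}J_{i-k}\qquad(\nu\to\infty).
\end{equation}
Indeed, by \eqref{eq:der} the left side is the same integral formed from $\Theta_\nu$. In each product in the numerator, one factor is $O(u^k)$ and the other is $O((u+1/u)\Theta_\nu)$, uniformly in $\nu$; which is which depends on whether $u\ge1$. So dominated convergence applies. The equality in \eqref{eq:limit} follows from $\Theta(q^{-k}u)=q^{-k^2/2}u^k\Theta(u)$. The same majorant shows that $(J_i)$ is bounded.

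For $1<|z|<1/q$, the series $\sum_iz^i\Theta^i(u)$ converges absolutely. It satisfies the equation $f(u/q)=q^{-1/2}zuf(u)$, and so does $\Theta(zu)$. This equation determines a Laurent series up to a factor. At $u=-q^{1/2}$ only the term $i=0$ survives, so the series equals $\Theta^0(-q^{1/2})\Theta(zu)/\Theta(-q^{1/2}z)$. After multiplying $(J_i)$ by a nonzero real constant, we obtain
\begin{equation}\label{eq:symbol}
 \sum_iJ_iz^i=\frac{M(z)}{\vartheta(z)},\qquad M(z)=\sum_{j\in\Z}M_jz^j,\qquad \vartheta(z)=\prod_{l\ge1}(1-q^lz)(1-q^{l-1}/z),
\end{equation}
where $M_j=M_{-j}$ is proportional to $q^{j^2/2}\int_0^\infty u^{j-1}A_0\Theta^{-3/2}du$ for $j\ge0$. For a summable sequence $\zeta$, write $(\mathcal J\zeta)_k=\sum_iJ_{i-k}\zeta_i$.

\medskip\noindent\emph{Step 2: the symbol.}
Poisson summation gives $\Theta(e^y)=\sqrt{2\pi}\,\sigma e^{\sigma^2y^2/2}(1+O(e^{-\sigma^2}))$ uniformly on $\R$. Evaluating Gaussian integrals, we may normalize so that
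\[
 M_j=\frac{1+O(e^{-\sigma^2})}\sigma\,\mu_\sigma\Bigl(\frac{|j|}\sigma\Bigr),\qquad
 \mu_\sigma(x)=\frac1\sigma\sum_{t\in\sigma^{-1}\mathbb N}te^{-(x^2+4xt+t^2)/6}.
\]
On $[0,\infty)$, the function $\mu_\sigma$ and its first three derivatives are $O(e^{-x^2/7})$. As $\sigma\to\infty$, they converge to those of
\[
 \mu(x)=\int_0^\infty te^{-(x^2+4xt+t^2)/6}\,dt.
\]
Hence $M(e^{s/\sigma})$ converges locally uniformly to $\widehat\mu(s)=\int_\R\mu(|x|)e^{sx}dx$, an even entire function of order at most $2$.

Integration by parts shows that inserting the factor $4xt+2t^2$ into the integral for $\mu$ multiplies it by $12$. Inserting $((x+2t)^2-3)/9$ gives $\mu''$. Therefore $\mu''\ge\mu>0$, and for real $s\ne0$,
\[
 \widehat\mu(\ii s)=\frac2{s^2}\int_0^\infty\mu''(x)(1-\cos sx)\,dx>0,\qquad \widehat\mu(\ii s)\sim\frac{2|\mu'(0)|}{s^2}\quad(s\to\infty).
\]
So $\widehat\mu$ is not the exponential of a polynomial. By Hadamard's theorem it has a zero $\alpha_0$. This zero lies on neither axis, and by symmetry we take it in the open first quadrant. By Hurwitz's theorem, there is $\alpha=\sigma(\alpha_0+o(1))$ such that $M(e^{\eps s})$ vanishes at $s=\pm\alpha,\pm\bar\alpha$.

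Next we show that $|M(z)|\ge c\sigma^{-2}$ for $q\le|z|\le1/q$. Summation by parts, separately over $j>0$ and $j<0$, gives
\[
 (z-2+z^{-1})M(z)=\sum_j(M_{j-1}-2M_j+M_{j+1})z^j=\frac{2\mu'(0)+o(1)}{\sigma^2}+O\Bigl(\frac1{\sigma^3|1-z|}\Bigr).
\]
This settles the case $|1-z|\ge C/\sigma$. In the remaining case we use the positivity of $\widehat\mu$ on the imaginary axis. Since $|\vartheta|\le e^{C\sigma^2}$ on this annulus, the real sequence $\iota_j=\frac1{2\pi\ii}\oint z^{j-1}\vartheta(z)M(z)^{-1}dz$ satisfies
\begin{equation}\label{eq:inverse}
 |\iota_j|\le e^{C\sigma^2}q^{|j|},\qquad (\mathcal J\iota)_k=\delta_{k,0}.
\end{equation}

Let $\beta\ge12$ be a large constant. We take $\sigma$ large in terms of $\beta$, and put
\[
 \Omega(s)=\sin(\pi s)\,M(e^{\eps s})/\vartheta(e^{\eps s}).
\]
The zeros of the denominator are simple and form the lattice $\Z+2\pi\ii\sigma^2\Z$. At distance at least $1/(2\beta)$ from this lattice,
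\[
 |\vartheta(e^{\eps s})|\ge(c\eps/\beta)^2\prod_{l\ge1}(1-q^l)^2\ge e^{-C\sigma^2}.
\]
To see this, apply $|1-e^a|\ge1-e^{-|\Re a|}$ to all factors except the two for which $|\Re a|$ is smallest. Also $|M(e^{\eps s})|\le e^{C\sigma^2}$ for $|\Re s|\le3\sigma^2$. Thus $\Omega$ is holomorphic for $|s|\le3\sigma^2$, it vanishes at $\pm\alpha$ and $\pm\bar\alpha$, and with the help of the maximum principle,
\begin{equation}\label{eq:Omega}
 |\Omega(s)|\le e^{C_*\sigma^2}\quad(|s|\le2\sigma^2),\qquad |\Omega(s)|\le e^{C_*\sigma^2+\pi|s|}\quad\Bigl(\Re s=\frac1{2\beta}\Bigr).
\end{equation}
Neither $C_*$ nor the constant in \eqref{eq:inverse} depends on $\beta$. The other constants below may depend on it.

\medskip\noindent\emph{Step 3: the cutoff.}
In the strip $|\Im t|\le\beta$, the function $\psi(t)=\sigma^3/\cosh(t/\beta)$ satisfies $|\arg\psi|\le1$ and $|\psi|\asymp\sigma^3e^{-|\Re t|/\beta}$. For a real phase $\phi$ and a positive integer $N$, define
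\begin{gather*}
 H_0(t)=\tfrac12\bigl(e^{\ii\phi}\cosh\alpha t+e^{-\ii\phi}\cosh\bar\alpha t\bigr),\qquad \chi=(1-e^{-\psi})^N,\qquad H=H_0\chi+\psi e^{-\psi},\\
 \zeta(t)=\frac{H(t+\ii\pi)-H(t-\ii\pi)}{2\ii}.
\end{gather*}
For real $y$ we have $\zeta(y)=\Im H(y+\ii\pi)$. Choose $Y=3\beta\log\sigma+C$ with $C$ large, and then $N=\lceil C'\sigma\log\sigma\rceil$ with $C'$ large. For $|\Re t|\ge Y$, the value $|\psi|$ is small and $|H_0\chi|\le e^{C\sigma|t|}|\psi|^N\le|\psi|^2$, so $|H-\psi|\le2|\psi|^2$. Since $|\arg\psi(y+\ii\pi)|$ is close to $\pi/\beta$ there,
\begin{equation}\label{eq:outside}
 |\zeta(y)|\ge c\sigma^3e^{-|y|/\beta}\qquad(|y|\ge Y).
\end{equation}
In the whole strip, $|H(t)|\le e^{C\sigma\log\sigma-|\Re t|/\beta}$. Shifting the contour, we see that $\widehat H(s)=\int_\R H(y)e^{-sy}dy$ satisfies
\begin{equation}\label{eq:Hhat}
 |\widehat H(s)|\le e^{C\sigma\log\sigma-\beta|s|}\qquad\Bigl(\Re s=\frac1{2\beta}\Bigr).
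\end{equation}

Let $\zeta_i=\zeta(\eps i)$. By Fourier inversion and \eqref{eq:symbol},
\[
 (\mathcal J\zeta)_k=\frac1{2\pi\ii}\int_{\Re s=1/(2\beta)}\Omega(s)\widehat H(s)e^{sy}\,ds,\qquad y=\eps k.
\]
Suppose that $|y|\le\log\sigma$. Let $\Omega_T$ be the Taylor polynomial of $\Omega$ of degree $T=\lfloor\beta\sigma^2/2\rfloor$. By \eqref{eq:Omega}, its $l$th coefficient is at most $e^{C_*\sigma^2}(2\sigma^2)^{-l}$ in modulus, and
\[
 |\Omega-\Omega_T|\le e^{C_*\sigma^2}2^{-T}\quad(|s|\le\sigma^2),\qquad |\Omega_T|\le2e^{C_*\sigma^2+\beta|s|/2}\quad(|s|\ge\sigma^2).
\]
Each of the three quantities
\[
 (\mathcal J\zeta)_k-\Omega_T(\tfrac d{dy})H(y),\qquad \Omega_T(\tfrac d{dy})H_0(y),\qquad \Omega_T(\tfrac d{dy})(H-H_0)(y)
\]
is then at most $e^{(C_*-\beta/4)\sigma^2}$ in modulus. For the first, use \eqref{eq:Omega} and \eqref{eq:Hhat}. For the second, use the vanishing of $\Omega$ at $\pm\alpha$ and $\pm\bar\alpha$. For the third, note that $\Re\psi\ge c\sigma^{3-1/\beta}$ on the unit disc about $y$, so $|H-H_0|\le e^{-\sigma^{5/2}}$ there. Cauchy's estimate gives the bound $(T+1)\beta^Te^{C_*\sigma^2-\sigma^{5/2}}$.

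Let $\mathcal K=\{k\in\Z:|k|\le\sigma^2\log\sigma\}$ and $\tilde\zeta_i=\zeta_i-\sum_{k\in\mathcal K}(\mathcal J\zeta)_k\,\iota_{i-k}$. We now fix $\beta$ so large that \eqref{eq:inverse} yields, for every $\phi$,
\begin{equation}\label{eq:null}
 (\mathcal J\tilde\zeta)_k=0\quad(k\in\mathcal K),\qquad |\tilde\zeta_i-\zeta_i|\le e^{-\sigma^2}q^{|i|}\quad(i\in\Z).
\end{equation}

\medskip\noindent\emph{Step 4: counting signs.}
For integers $l$ with $1\le|l|\le Y+1$, put $r_l=\sigma+N\exp(-c\sigma^3e^{-|l|/\beta})$ with $c$ small. Then $\sum_lr_l\le C\sigma\log\sigma$. In the part $|\Re t-l|\le8$ of the strip we have $\bigl|\log|\chi|\bigr|\le Cr_l$, and hence
\[
 |\zeta(t)|\le\exp(|l|\Re\alpha+Cr_l)\qquad(|t-l|\le8).
\]
Moreover, $\zeta(l)=\Re(e^{\ii\phi}U_l)+U_l'$, where $U_l'$ is real and independent of $\phi$, and
\[
 2\ii U_l=\chi(l+\ii\pi)\cosh\alpha(l+\ii\pi)-\chi(l-\ii\pi)\cosh\alpha(l-\ii\pi).
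\]
The two values of $\chi$ have equal modulus. Of the two numbers $|\Re(\alpha(l\pm\ii\pi))|$, the larger is $|l|\Re\alpha+\pi\Im\alpha$, and it exceeds the smaller by at least $c\sigma$. Thus $|U_l|\ge\exp(|l|\Re\alpha-Cr_l)$.

The phases $\phi\in[0,2\pi]$ with $|\zeta(l)|<|U_l|/\sigma$ form a set of measure $O(\sigma^{-1/2})$, and there are $O(\log\sigma)$ values of $l$. Choose $\phi$ outside all these sets. By Jensen's formula, $\zeta$ has at most $Cr_l$ zeros in $|t-l|\le4$. Dividing them out and applying Harnack's inequality, we get
\[
 |\zeta(y)|\ge\eps^{Cr_l}|\zeta(l)|\ge e^{-C\sigma\log^2\sigma}
\]
at all $y\in[l-1,l+1]$ whose distance from these zeros is at least $\eps$.

Together with \eqref{eq:outside} and \eqref{eq:null}, this shows that $\zeta$ has $O(\sigma\log\sigma)$ real zeros, and that $\tilde\zeta_i\zeta_i>0$ for all but $O(\sigma\log\sigma)$ indices. Hence $\tilde\zeta$ has $O(\sigma\log\sigma)$ sign changes, whatever signs are assigned to its zero terms.

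\medskip\noindent\emph{Step 5: return to finite dimension.}
By \eqref{eq:symbol}, the rows $(J_{i-k})_{i\in\Z}$, $k\in\mathcal K$, are linearly independent. Choose a set $I_0$ of columns on which they form an invertible square matrix. Truncate $\tilde\zeta$ to a long finite interval $I\supset I_0$, and then take $\nu$ large. By \eqref{eq:limit} and \eqref{eq:null}, an arbitrarily small change of the coordinates in $I_0$ puts the truncated vector into the kernel of the differential of
\[
 (\log\lambda_i)_{i\in I}\longmapsto(v_{\nu+k})_{k\in\mathcal K},
\]
and this differential is surjective. We may assume that the change preserves the signs of all nonzero coordinates.

Let $E_1\subset\R^{2\nu}$ be the ellipsoid of Step 1. By the implicit function theorem, the level set through $E_1$ contains a curve tangent to our vector. Let $E_2\ne E_1$ be a nearby point of this curve in the direction of the vector. Its semiaxes are in the same order as those of $E_1$. The difference $b_i-a_i$ vanishes for $i\notin I$, and it has the sign of $\tilde\zeta_i$ whenever $i\in I$ and $\tilde\zeta_i\ne0$. Thus $E_1$ and $E_2$ are noncongruent, $d(E_1,E_2)\le C\sigma\log\sigma$, and $V_{\nu+k}(E_1)=V_{\nu+k}(E_2)$ for all $k\in\mathcal K$.
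\end{proof}

\end{document}
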